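\documentclass[12pt, twoside, leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Cpmodsim}{\cC_p/{\sim}}
\newcommand{\hH}{\hat{H}}
\newcommand{\lrang}[1]{\langle #1 \rangle}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\adm}{adm}
\DeclareMathOperator{\rea}{real}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Minus class groups of metacyclic extensions]
{Minus class groups of metacyclic extensions up to equivalence: a short proof}
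\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greither and Kataoka determined, up to their notion of equivalence, which Galois
modules arise as the $p$-part of the minus class group of a CM extension with group
$(C_p \rtimes C_r) \times \{1, j\}$. We give a short and self-contained proof of
their result. Two Tate cohomology groups classify the modules, class field theory
computes these groups, and weak approximation supplies the extensions.
\end{abstract}

\maketitle

\section{Introduction}

Consider a CM-field $L$ that is Galois over a totally real number field $K$, and
write $j \in \Gal(L/K)$ for complex conjugation. Given an odd prime $p$ and a
suitable auxiliary set $T$ of primes, one would like to know which Galois modules
can occur as ${}_p\Cl_L^{T,-}$, the minus $p$-part of the $T$-ray class group of $L$.

\subsection{Review of earlier work}

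Greither and Kataoka \cite{GK} defined an equivalence relation $\sim$ on finite
modules under which the cohomologically trivial ones become zero. Fix a finite group
$\Gamma$. The classes of finite $\Z_p[\Gamma]$-modules form a monoid $\Cpmodsim$.
It contains the set $\cZ_p^{\rea}$ of \emph{realizable} classes, which come from CM
extensions with group $\Gamma \times \{1, j\}$, and the submonoid $\cZ_p^{\adm}$ of
\emph{admissible} classes, which is defined by local data. All definitions are
recalled below.

Abelian groups $\Gamma$ were studied in \cite{GK2}. The paper \cite{GK3} treats the
groups $\Gamma = C_p \rtimes C_r$, where $r \mid p-1$ and $C_r$ acts faithfully on
$C_p$. Its main results are the next two theorems.

\begin{thm}[{\cite[Theorem 1.1]{GK3}}]\label{thm:11}
For $\Gamma = C_p \rtimes C_r$, the following hold.
\begin{itemize}
\item[(1)]
The abelian group generated by $\Cpmodsim$ is free of rank $2r-1$. The monoid
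$\Cpmodsim$ itself is free only for $r = 1$.
\item[(2)]
The monoid $\cZ_p^{\adm}$ is free, and its rank is the number $\sigma_0(r)$ of
positive divisors of $r$.
\end{itemize}
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{GK3}}]\label{thm:12}
If $\Gamma = C_p \rtimes C_r$, then $\cZ_p^{\rea} = \cZ_p^{\adm}$.
\end{thm}

\subsection{Aim of this paper}

Our purpose is to prove both theorems by simpler means. We assume only standard
facts about the cohomology of finite groups, local fields and class field theory.
No result of \cite{GK}, \cite{GK2} or \cite{GK3} is used. Some intermediate results
of \cite{GK3} apply to more general groups; we do not reprove those.

\subsection{Structure of admissible classes}

In \cite{GK3}, the monoid $\Cpmodsim$ is embedded in a monoid of lattices and then
computed from the classification of indecomposable $\Z_p[\Gamma]$-lattices. The class
of ${}_p\Cl_L^{T,-}$ is found by extending an exact sequence of Atsuta and Kataoka
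\cite{AK}, \cite{AK2} to nonabelian groups.

We replace all of this by one invariant, the pair of $\F_p[C_r]$-modules
\[
h(X) = \bigl(\hH^0(C_p, X),\ \hH^{-1}(C_p, X)\bigr).
\]
In \S\ref{sec:alg} we check from the definition of $\sim$ that $h$ is a complete
invariant. In \S\ref{sec:arith} we compute it for class groups, using id\`eles.
Theorem \ref{thm:11} then comes down to counting characters (\S\ref{sec:adm}).

The idea of classifying by cohomology when the Sylow $p$-subgroup is cyclic is due,
for lattices, to Yakovlev \cite{Yak}. The id\`elic computation is of a kind familiar
from genus theory; see also Iwasawa \cite{Iwa}. The elementary calculations in Lemma
\ref{lem:A} and Theorem \ref{thm:free} follow those of \cite[\S 4]{GK3}.

\subsection{Realizability problem}

The longest part of \cite{GK3} constructs totally real $\Gamma$-extensions with
prescribed local behavior. It passes to the cyclotomic $\hat{\Z}$-extension, bounds a
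cohomological dimension there, proves a lifting theorem in nonabelian Galois
cohomology with the help of the Grunwald--Wang theorem, and descends again.

In \S\ref{sec:real} we obtain the required extensions in a few lines. We approximate
$x^p - p$ by a totally real polynomial, find $\Gamma$ inside a decomposition group of
its splitting field, and make one base change. Passing to a fixed field and then
changing the base is a classical device, used for instance by Fr\"ohlich \cite{Fro}.
General existence theorems with local conditions and a variable base field were
proved by Moret-Bailly \cite{MB} and Calegari \cite{Cal}, but we do not need them.
The local field $\Q_p(\mu_p, p^{1/p})$ and the final choice of a quadratic extension
are taken from \cite[\S 6]{GK3}.

\section{Algebraic preliminaries}\label{sec:alg}

Throughout the paper, we put
\[
\Gamma = P \rtimes \Delta, \quad P = \lrang{\sigma} = C_p, \quad
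\Delta = \lrang{\tau} = C_r, \quad \tau\sigma\tau^{-1} = \sigma^s,
\]
where $s$ has order $r$ modulo $p$. We also put $R = \Z_p[\Gamma]$ and
$G = \Gamma \times \{1, j\}$. Conjugation makes $P$ a one-dimensional
$\F_p[G]$-module on which $j$ acts trivially.

\subsection{Equivalence and cohomology}

\begin{defn}[\cite{GK}, \cite{GK3}]
Let $X$ and $Y$ be finite $R$-modules. We write $X \sim Y$ if some finite $R$-module
$M$ has two filtrations of the shape $0 \subset M' \subset M'' \subset M$, both with
$\pd_R M' \leq 1$ and $\pd_R (M/M'') \leq 1$, such that $M''/M'$ is isomorphic to $X$
for the first and to $Y$ for the second. The classes form the monoid $\Cpmodsim$
under direct sum.
\end{defn}

We abbreviate the Tate cohomology group $\hH^i(P, X)$ to $\hH^i(X)$. With
$N = 1 + \sigma + \dots + \sigma^{p-1}$, we have
\[
\hH^0(X) = X^P/NX, \qquad \hH^{-1}(X) = \Ker(N \mid X)/(\sigma-1)X.
\]
For a $\Gamma$-module (resp.~$G$-module) $X$, the $\hH^i(X)$ are modules over
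$\F_p[\Delta]$ (resp.~$\F_p[G/P]$), and long exact sequences respect this structure.
We use three standard facts; see \cite[Chapters VIII and IX]{Ser}.
\begin{itemize}
\item
There are functorial isomorphisms of abelian groups $\hH^i(X) \simeq \hH^{i+2}(X)$.
\item
If $X$ is finite, then $\hH^0(X)$ and $\hH^{-1}(X)$ have the same order (Herbrand).
\item
A finitely generated $R$-module $X$ has $\pd_R X \leq 1$ if and only if all
$\hH^i(X)$ vanish (Nakayama--Rim; note that $P$ is the Sylow $p$-subgroup of $\Gamma$).
\end{itemize}

As $r \mid p-1$, there are $r$ characters $\chi: \Delta \to \Z_p^{\times}$, and every
$\Z_p[\Delta]$-module is the direct sum of its eigenspaces. Hence the monoid $\cM$ of
isomorphism classes of finite $\F_p[\Delta]$-modules is isomorphic to $\N^r$, with
basis the $\F_p(\chi)$. For a finitely generated $R$-module $X$, we set
\[
h(X) = \bigl(\hH^0(X), \hH^{-1}(X)\bigr) \in \cM \times \cM.
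\]

\subsection{The structure of $\Cpmodsim$}

\begin{lem}\label{lem:model}
Let $V, W \in \cM$ have the same dimension. Then there is an $R$-lattice $\Lambda$
with the following properties.
\begin{itemize}
\item[(1)] $h(\Lambda) = (V, W)$.
\item[(2)] $\Lambda$ has a projective submodule $F$ of finite index.
\item[(3)] For each finite $R$-module $X$ with $h(X) = (V, W)$, some $R$-linear map
$\Lambda \to X$ induces isomorphisms on all $\hH^i$.
\end{itemize}
\end{lem}

\begin{proof}
The module $F_\chi = R \otimes_{\Z_p[\Delta]} \Z_p(\chi)$ is projective over $R$, and
free over $\Z_p[P]$ on $e_\chi = 1 \otimes 1$. Consider its quotients
\[
\Z_p(\chi) = F_\chi/(\sigma-1)F_\chi, \qquad \Z_p[\zeta](\chi) = F_\chi/NF_\chi.
\]
Here $\zeta$ is a primitive $p$-th root of unity, and $e_\chi$ corresponds to $1$ in
both cases. On the second quotient, $\sigma$ acts as multiplication by $\zeta$, and
$\tau \cdot \zeta^a = \chi(\tau)\zeta^{as}$. We see at once that
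\[
h(\Z_p(\chi)) = (\F_p(\chi), 0), \qquad h(\Z_p[\zeta](\chi)) = (0, \F_p(\chi)),
\]
the nonzero groups being generated by the class of $1$. Write
$V = \bigoplus_{i=1}^n \F_p(\chi_i)$ and $W = \bigoplus_{i=1}^n \F_p(\psi_i)$, and put
\[
\Lambda = \bigoplus_{i=1}^n \bigl(\Z_p(\chi_i) \oplus \Z_p[\zeta](\psi_i)\bigr).
\]
Then (1) holds.

(2) For any $\chi$ and $\psi$, the element
$g = \sum_{\delta \in \Delta} \chi(\delta)^{-1} \delta \cdot \zeta$ of
$\Z_p[\zeta](\psi)$ lies in the $\chi$-eigenspace. It is nonzero, because
$\zeta, \zeta^s, \dots, \zeta^{s^{r-1}}$ are linearly independent. So we get an
$R$-linear map
\[
F_\chi \to \Z_p(\chi) \oplus \Z_p[\zeta](\psi), \qquad
f(\sigma) e_\chi \mapsto (f(1), f(\zeta) g) \quad (f \in \Z_p[x]).
\]
It is injective, and both sides have rank $p$. Thus $F = \bigoplus_i F_{\chi_i}$
embeds in $\Lambda$ with finite index.

(3) Lift a basis of eigenvectors of $\hH^0(X)$ to $\chi_i$-eigenvectors
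$x_i \in X^P$, and one of $\hH^{-1}(X)$ to $\psi_i$-eigenvectors
$y_i \in \Ker(N \mid X)$. Sending $1$ to $x_i$ and $1$ to $y_i$ defines $R$-linear
maps $\Z_p(\chi_i) \to X$ and $\Z_p[\zeta](\psi_i) \to X$. Their sum
$\Lambda \to X$ is bijective on $\hH^0$ and $\hH^{-1}$, hence on all $\hH^i$.
\end{proof}

\begin{thm}\label{thm:class}
Finite $R$-modules $X$ and $Y$ are equivalent if and only if $h(X) = h(Y)$. Moreover,
$h$ induces an isomorphism of monoids
\[
\Cpmodsim \ \overset{\simeq}{\to}\ \{(V, W) \in \cM \times \cM \mid \dim V = \dim W\}.
\]
\end{thm}

\begin{proof}
If $X \sim Y$, the long exact sequences give $h(X) = h(M) = h(Y)$. The values of $h$
on finite modules lie in the displayed monoid by Herbrand's lemma. Every element
$(V, W)$ of that monoid is attained, namely by $\Lambda/F$ in the notation of Lemma
\ref{lem:model}.

Now suppose that $h(X) = h(Y) = (V, W)$, and choose $\Lambda \to X$ and
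$\Lambda \to Y$ as in the lemma. After adding the same free module to $\Lambda$ and
$F$, we may assume that both maps are surjective. Let $p^m$ annihilate $X$ and $Y$.
Then both maps factor through the finite module $M = \Lambda/p^m F$. Since $p^m F$ is
projective, the surjections $M \to X$ and $M \to Y$ still induce isomorphisms on all
$\hH^i$. So their kernels have $\pd_R \leq 1$. Taking these kernels for $M'$, and
$M'' = M$, we obtain $X \sim Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:11}(1)]
By Theorem \ref{thm:class}, $\Cpmodsim$ is the monoid of all
$(a, b) \in \N^r \times \N^r$ with $\sum a_i = \sum b_i$. It generates the subgroup
of $\Z^{2r}$ defined by the same equation, which is free of rank $2r-1$. For $r = 1$
the monoid is $\N$. For $r > 1$, take distinct one-dimensional $V, W \in \cM$. Then
\[
(V, V) + (W, W) = (V, W) + (W, V)
\]
gives two different decompositions into irreducible elements, so the monoid is not free.
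\end{proof}

The \emph{shift} $\omega^1(X)$ of a finite $R$-module $X$ is the class of the kernel
of a surjection $Q \to X$, where $Q$ is finite with $\pd_R Q \leq 1$. The long exact
sequence yields
\begin{equation}\label{eq:shift}
h(\omega^1(X)) = \bigl(\hH^{-1}(X), \hH^{-2}(X)\bigr),
\end{equation}
so this class does not depend on the surjection.

\section{Realizability and admissibility}\label{sec:arith}

For a $\Z[G]$-module $M$, let ${}_pM^- = \frac{1-j}{2}(\Z_p \otimes_{\Z} M)$, viewed
as an $R$-module; we omit the subscript if $pM = 0$. This functor is exact and
commutes with each $\hH^i$.

Let $D$ be a subgroup of $G$ containing $P$. It is normal, as $G/P$ is abelian. Put
$B_D = \F_p[G/D]^-$. By Theorem \ref{thm:class}, there is a unique class
$z(D) \in \Cpmodsim$ with
\[
h(z(D)) = (B_D,\ B_D \otimes P).
\]
Observe that $z(D) = 0$ if $j \in D$. We shall express both realizable and admissible
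classes by the $z(D)$.

\subsection{Realizability}

Let $L/K$ be a CM extension with group $G$ and complex conjugation $j$. Let $T$ be a
finite set of primes of $K$, all unramified in $L$, such that $1$ is the only root of
unity in $L$ congruent to $1$ modulo all primes above $T$. For example, any two
unramified primes of different residue characteristics will do. We write $\Cl_L^T$
for the ray class group modulo the product of the primes above $T$.

\begin{defn}
The set $\cZ_p^{\rea} \subset \Cpmodsim$ consists of the classes of
${}_p\Cl_L^{T,-}$ for all such $L/K$ and $T$.
\end{defn}

For a finite prime $v$ of $K$, let $I_v \subset D_v \subset G$ be the inertia and
decomposition groups of a prime of $L$ above $v$. Let $S$ be the finite set of those
$v$ for which $P \subset I_v$.

\begin{thm}\label{thm:Cl}
The class of ${}_p\Cl_L^{T,-}$ in $\Cpmodsim$ is $\sum_{v \in S} z(D_v)$.
\end{thm}

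\begin{proof}
For a place $w$ of $L$, let $U_w$ be $L_w^{\times}$ if $w$ is infinite, the group of
principal units of $L_w$ if $w$ is above $T$, and the group of units otherwise. Put
$U = \prod_w U_w$, and let $C_L$ be the id\`ele class group. There is an exact
sequence of $G$-modules
\[
1 \to L^{\times} \cap U \to U \to C_L \to \Cl_L^T \to 1.
\]
If $u \in L^{\times} \cap U$, then $u^{1-j}$ is a root of unity by Kronecker's
theorem, so it is $1$ by the condition on $T$. Thus the first term has trivial minus
part.

Global class field theory for $L/L^P$ gives $H^1(P, C_L) = 0$ and a $G$-equivariant
isomorphism $\hH^0(C_L) \simeq P$ (see \cite[Chapter VII]{CF}). Since $j$ acts
trivially on $P$, all $\hH^i({}_pC_L^-)$ vanish. Therefore
\begin{equation}\label{eq:ClU}
h({}_p\Cl_L^{T,-}) = \bigl(\hH^1(U)^-, \hH^0(U)^-\bigr).
\end{equation}

It remains to compute the cohomology of $\prod_{w \mid v} U_w$ for each place $v$ of
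$K$. If $v$ is infinite, it splits completely in $L/L^P$, and if $v \notin S$ is
finite, it is unramified in $L/L^P$. In both cases the cohomology is zero by
Shapiro's lemma, because the units and the principal units of an unramified local
extension are cohomologically trivial.

Let $v \in S$, so that $v \notin T$, and let $w \mid v$. The extension $L_w/L_w^P$ is
totally ramified of degree $p$. The valuation sequence
$1 \to U_w \to L_w^{\times} \to \Z \to 0$ and Hilbert 90 give
$\hH^1(U_w) \simeq \Z/p\Z$, with trivial action of $D_v$. Local reciprocity gives a
$D_v$-equivariant isomorphism $\hH^0(U_w) \simeq P$ (see \cite[Chapter VI]{CF}).
Inducing from $D_v$ to $G$, we find
\[
\hH^1(U) \simeq \bigoplus_{v \in S} \F_p[G/D_v], \qquad
\hH^0(U) \simeq \bigoplus_{v \in S} \F_p[G/D_v] \otimes P.
\]
The claim follows from \eqref{eq:ClU} and Theorem \ref{thm:class}.
\end{proof}

\subsection{Admissibility}

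Call a pair $(D, I)$ of subgroups of $G$ \emph{locally realizable} if $D$ is
isomorphic to the Galois group of an extension of $\ell$-adic fields, for some prime
$\ell$, in such a way that $I$ corresponds to the inertia group. Then $D/I$ is a
cyclic group. For a generator $\varphi$ of it, put
\[
A_{I, \varphi} = \Z[G] \otimes_{\Z[D]} \Z[D/I]/(1 - \varphi^{-1} + \# I).
\]

\begin{defn}[{\cite[\S 3.3]{GK3}}]
The monoid $\cZ_p^{\adm} \subset \Cpmodsim$ is generated by the classes
$\omega^1({}_pA_{I, \varphi}^-)$ attached to all locally realizable pairs $(D, I)$.
\end{defn}

The choice of $\varphi$ is irrelevant, as the next lemma shows.

\begin{lem}\label{lem:A}
The class $\omega^1({}_pA_{I, \varphi}^-)$ is $z(D)$ if $P \subset I$, and is $0$
otherwise.
\end{lem}

\begin{proof}
With $f = (D : I)$, we have
\[
\Z[D/I]/(1 - \varphi^{-1} + \# I) \simeq \Z/\bigl((1 + \# I)^f - 1\bigr)\Z,
\]
where $\varphi^{-1}$ acts as $1 + \# I$. In particular this module is finite, so
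there is an exact sequence $0 \to \Z[G/I] \to \Z[G/I] \to A_{I, \varphi} \to 0$. If
$P \not\subset I$, then $P$ acts freely on $G/I$. Hence all $\hH^i(A_{I, \varphi})$
vanish, and the class is $0$ by \eqref{eq:shift}.

If $P \subset I$, then $p$ divides $\# I$ exactly once and $p \nmid f$. So $p$
divides $(1 + \# I)^f - 1$ exactly once, and the $p$-part of the displayed module is
$\F_p$ with trivial action of $D$. Thus ${}_pA_{I, \varphi}^- \simeq B_D$. Since $P$
acts trivially on $B_D$ and $pB_D = 0$, we have $\hH^{-1}(B_D) = B_D$ and
$\hH^{-2}(B_D) = H_1(P, B_D) = B_D \otimes P$. Now apply \eqref{eq:shift}.
\end{proof}

\section{Admissible classes for metacyclic groups}\label{sec:adm}

Let $\mathcal{D}$ be the set of subgroups $D \subset G$ with $P \subset D$ and
$j \notin D$. The projection to $\Gamma$ is injective on each of them. So the members
of $\mathcal{D}$ are the graphs
\begin{equation}\label{eq:graph}
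D = \{(\gamma, \varepsilon(\gamma)) \mid \gamma \in H\}
\end{equation}
of homomorphisms $\varepsilon: H \to \{1, j\}$, where $P \subset H \subset \Gamma$.

Let $E = \Q_p(\mu_p, p^{1/p})$ be the splitting field of $x^p - p$ over $\Q_p$. It is
the composite of totally ramified extensions of the coprime degrees $p-1$ and $p$.
Hence it is totally ramified, with Galois group $\F_p \rtimes \F_p^{\times}$. We fix
an embedding $\Gamma \subset \Gal(E/\Q_p)$.

\begin{prop}\label{prop:gen}
The monoid $\cZ_p^{\adm}$ is generated by the $z(D)$ with $D \in \mathcal{D}$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:A}, each nonzero generator of $\cZ_p^{\adm}$ has this form.
Conversely, for $D$ as in \eqref{eq:graph}, the extension $E/E^H$ shows that $(D, D)$
is locally realizable.
\end{proof}

We can now prove Theorem \ref{thm:11}(2).

\begin{thm}\label{thm:free}
The monoid $\cZ_p^{\adm}$ has a basis indexed by the positive divisors of $r$.
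\end{thm}

\begin{proof}
Let $\theta: \Delta \to \F_p^{\times}$ be a faithful character. Let
$D \in \mathcal{D}$ be given by $(H, \varepsilon)$, and put $e = (H : P)$, a divisor
of $r$. The module $B_D$ is the sum of those characters of $G/D$ that send $j$ to
$-1$. As a $\Delta$-module, it is therefore the sum of the $\theta^i$
($1 \leq i \leq r$) with
\[
\begin{cases}
i \equiv 0 \pmod e & \text{if $\varepsilon$ is trivial},\\
i \equiv e/2 \pmod e & \text{if $\varepsilon$ is nontrivial}.
\end{cases}
\]
The first case occurs for every $e \mid r$, and the second for every even $e \mid r$.
Call the corresponding classes $x_e$ and $y_e$. For $e \mid r$, put $b_e = y_{2e}$ if
$2e \mid r$, and $b_e = x_e$ otherwise.

Every $y_e$ is among the $b$'s. If $2e \mid r$, then $x_e = b_e + x_{2e}$, so by
descending induction every $x_e$ is a sum of $b$'s. Thus the $b_e$ generate
$\cZ_p^{\adm}$. The least $i \geq 1$ for which $\theta^i$ occurs in $\hH^0(b_e)$ is
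$e$. Hence the $b_e$ are linearly independent over $\Z$.
\end{proof}

\section{Realizable classes for metacyclic groups}\label{sec:real}

\subsection{Construction of totally real extensions}

We begin with a well-known consequence of Krasner's lemma.

\begin{lem}\label{lem:approx}
Let $k$ be a totally real number field, $u$ a finite prime of $k$, and
$E_0, \dots, E_n$ finite extensions of $k_u$. Then there is a totally real finite
extension $k'/k$ with $k' \otimes_k k_u \simeq \prod_{i=0}^n E_i$.
\end{lem}

\begin{proof}
Write $\prod_i E_i \simeq k_u[x]/(f_u)$ with $f_u$ monic and separable, say of degree
$d$. By weak approximation, there is a monic $f \in k[x]$ of degree $d$ that is
Eisenstein at some prime other than $u$, arbitrarily close to $f_u$ at $u$, and
arbitrarily close to $(x-1)\cdots(x-d)$ at each real place. Then $k' = k[x]/(f)$ is a
totally real field, and $k_u[x]/(f) \simeq k_u[x]/(f_u)$ by Krasner's lemma.
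\end{proof}

\begin{prop}\label{prop:tot_real}
Let $H_1, \dots, H_n$ be subgroups of $\Gamma$ containing $P$, repetitions allowed.
Then there are a $\Gamma$-extension $L^+/K$ of totally real number fields and
distinct primes $v_1, \dots, v_n$ of $K$ such that $H_i$ is both the decomposition
group and the inertia group of $v_i$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:approx}, some totally real field $k'$ satisfies
$k' \otimes_{\Q} \Q_p \simeq \Q_p(p^{1/p})$. Its Galois closure $M$ over $\Q$ is
totally real and has completion $E$ at a prime above $p$. This gives inclusions
\[
\Gamma \subset \Gal(E/\Q_p) \subset \Gal(M/\Q).
\]
Put $k = M^{\Gamma}$. Then $M/k$ is a $\Gamma$-extension, and its completion at some
prime $u$ of $k$ is $E/E^{\Gamma}$.

Set $H_0 = \Gamma$. Applying Lemma \ref{lem:approx} again, we obtain a totally real
extension $K/k$ with distinct primes $v_0, \dots, v_n$ above $u$ such that
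$K_{v_i} \simeq E^{H_i}$ over $k_u$. Put $L^+ = MK$, so that restriction to $M$ embeds
$\Gal(L^+/K)$ in $\Gamma$. The completion of $L^+/K$ at $v_i$ is $E/E^{H_i}$, which
is totally ramified with group $H_i$. So $v_i$ has the required decomposition and
inertia groups. The case $i = 0$ shows that $\Gal(L^+/K) = \Gamma$.
\end{proof}

\subsection{Construction of CM extensions}

\begin{proof}[Proof of Theorem \ref{thm:12}]
Theorem \ref{thm:Cl} and Proposition \ref{prop:gen} give
$\cZ_p^{\rea} \subset \cZ_p^{\adm}$. For the converse, we must realize
$\sum_{i=1}^n z(D_i)$ for any $D_1, \dots, D_n \in \mathcal{D}$. Write $D_i$ as the
graph of $\varepsilon_i: H_i \to \{1, j\}$, and take $L^+/K$ and $v_1, \dots, v_n$
from Proposition \ref{prop:tot_real}. We choose $a \in K^{\times}$ as follows.
\begin{itemize}
\item[(a)]
It is totally negative.
\item[(b)]
For $1 \leq i \leq n$, the field $K_{v_i}(\sqrt{a})$ is the fixed field of
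$\Ker \varepsilon_i$ in the completion of $L^+$ above $v_i$.
\item[(c)]
For every other prime $v$ that ramifies in $L^+/K$, the element $a$ is not a square
in the completion $L^+_w$, where $w \mid v$.
\end{itemize}
Condition (c) can be met in $K_v^{\times}$. Indeed, a subgroup of $\Gamma$ has at
most one subgroup of index $2$, so at most two classes in
$K_v^{\times}/(K_v^{\times})^2$ become squares in $L^+_w$, whereas there are at least
four classes. Altogether we are prescribing square classes at finitely many places,
so $a$ exists by weak approximation.

By (a), $L = L^+(\sqrt{a})$ is a CM-field and
$\Gal(L/K) = \Gamma \times \Gal(K(\sqrt{a})/K) = G$, with $j$ the complex
conjugation. By (b), the decomposition group of $v_i$ in $G$ is the graph $D_i$ of
$\varepsilon_i$. The inertia group of $v_i$ projects onto $H_i$, so it equals $D_i$
as well, and $v_i \in S$. Any other $v \in S$ ramifies in $L^+/K$. By (c), the primes
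above it do not split in $L/L^+$, which means that $j \in D_v$ and $z(D_v) = 0$. By
Theorem \ref{thm:Cl}, the class of ${}_p\Cl_L^{T,-}$ is $\sum_{i=1}^n z(D_i)$.
\end{proof}

\end{document}
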